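\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{A Necessary and Sufficient Condition for Local Minimality\\ in a Free-Boundary Problem}
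\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize, in every dimension, the classical critical points of the
Alt--Caffarelli functional
\[
v\mapsto\int_\Omega\big(|\nabla v|^2+\chi_{\{v>0\}}Q^2\big)\,dx
\]
that are local minimizers in $L^1$. If the second variation is strictly
positive, the energy gap is bounded above and below by an explicit excess, and
the best constant in the $L^2$ growth is the first eigenvalue of the linearized
problem. If the second variation is degenerate, local minimality is decided by
a function of one real variable. In particular, minimality under small
$C^{2,\alpha}$ deformations of the free boundary is equivalent to local
minimality in $L^1$. We also show that a classical solution is stable if and
only if it is a local minimizer on every compact set.
\end{abstract}

\section{Introduction}

In this paper we determine which regular critical points of the functional of
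Alt and Caffarelli \cite{AC},
\begin{equation}\label{F}
\F(v):=\int_\Omega\big(|\nabla v|^2+\chi_{\{v>0\}}Q^2\big)\,dx,
\end{equation}
are local minimizers, and how fast the energy grows around them. Here $\Omega$
is an open subset of $M$, where $M$ is either $\R^N$ or the cylinder
$\T^{N-1}\times\R$, with $N\ge2$ and $\T:=\R/2\mathbb{Z}$. The function
$Q:\Omega\to[0,\infty)$ is bounded and Borel.

For a continuous function $u:\Omega\to[0,\infty)$ set $\Omega_+:=\{u>0\}$ and
$\Gamma:=\Omega\cap\partial\Omega_+$. We call $u$ a \emph{classical solution}
if $\Gamma$ is a $C^2$ hypersurface with $\Omega_+$ on exactly one side,
$u\in C^2(\Omega_+\cup\Gamma)$, and
\[
\Delta u=0\quad\text{in }\Omega_+,\qquad |\nabla u|=Q\quad\text{on }\Gamma .
\]
Unless stated otherwise, $Q$ is of class $C^1$ near $\Gamma$. By Hopf's lemma
$Q>0$ on $\Gamma$, but $Q$ may vanish elsewhere, as it does for water waves.
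Let $\nu$ be the outer unit normal to $\Omega_+$ and
$\kappa:=\dv_\Gamma\nu$. Up to a factor $2$, the second variation of $\F$ at
$u$ is the quadratic form
\begin{equation}\label{S}
\Sv(z):=\int_{\Omega_+}|\nabla z|^2\,dx+\int_\Gamma b\,z^2\dH,\qquad
b:=\kappa+\frac{\partial_\nu Q}{Q}
\end{equation}
(see \cite{CJK} for constant $Q$, and \cite{FLM}).

Fonseca, Leoni, and Mora \cite[Theorem 1.1]{FLM} considered the case in which
$\Omega=\T\times(0,\infty)$, $Q\in C^{1,1}$, and $\Gamma$ is a $C^3$ graph.
They proved that if the second variation is coercive, then $\F(u)\le\F(v)$
whenever $\{v>0\}$ is the image of $\Omega_+$ under a diffeomorphism close to
the identity in $C^{2,\alpha}$. They also expressed the expectation that
minimality of this kind implies minimality in a far wider class. We have not
found a proof of this in the literature.

Minimality under smooth perturbations was established for a general class of
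shape functionals by Dambrine and Lamboley \cite{DL}, who also showed that it
need not persist under nonsmooth ones. The passage to weak topologies is usually
made through a penalized problem and its regularity theory (see \cite{W},
\cite{BN}, \cite{FM}, \cite{CL}, \cite{AFM}). For energies of Bernoulli type
this was done by Brasco, De Philippis, and Velichkov \cite{BDV}, by De
Philippis, Marini, and Mukoseeva \cite{DMM}, and by Allen, Kriventsov, and
Neumayer \cite{AKN}, in connection with the Faber--Krahn and isocapacitary
inequalities. There the deficit controls the squared measure of a symmetric
difference and, in \cite{AKN}, also a squared $L^2$ distance between
eigenfunctions. Our argument uses no regularity theory for free boundaries, and
it identifies the energy gap up to constants.

We turn to the statements. In the first two theorems we assume the following.
\begin{itemize}
\item[(H)] $\Omega$ is a smooth domain whose boundary is nonempty, compact, and
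connected. The function $u\in C(\overline\Omega)$ is a classical solution with
$\nabla u\in L^2(\Omega;\R^N)$ and $u>0$ on $\partial\Omega$. The set
$\Omega_+$ is bounded and $\Gamma\neq\emptyset$.
\end{itemize}
This covers the periodic half-strip of \cite{FLM} and the interior and exterior
Bernoulli problems. Under (H) the set $\Gamma$ is compact, and $\Omega_+$ is
connected by the maximum principle. We set
\begin{gather*}
\A:=\{v\in H^1_{\rm loc}(\overline\Omega):\ v\ge0,\ \F(v)<\infty,\ v=u\text{ on }\partial\Omega\},
\qquad V:=\{z\in H^1(\Omega_+):\ z=0\text{ on }\partial\Omega\},\\
\lambda_1:=\min\{\Sv(z):\ z\in V,\ \|z\|_{L^2(\Omega_+)}=1\}.
\end{gather*}
The restriction $v\ge0$ is harmless, since
$\F(v)=\F(v^+)+\int_\Omega|\nabla v^-|^2dx$. We measure closeness to $u$ by
\[
\varrho(v):=\min\big\{\|v-u\|_{L^1(\Omega_+)},\ |\{v>0\}\triangle\Omega_+|\big\},
\]
and we say that $u$ is a \emph{local minimizer} in a given class if there is
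$\delta>0$ such that $\F(u)\le\F(v)$ for all $v$ in that class with
$\varrho(v)<\delta$. No regularity of $\{v>0\}$ is required.

To define the excess, fix a relatively closed neighborhood $\N$ of $\Gamma$ in
$\Omega$, compact under (H), near which $Q$ is positive and has the regularity
assumed near $\Gamma$. Fix also $U\in C^2(\Omega)$ with
\begin{equation}\label{U}
U=u\ \text{ in }\Omega_+,\qquad U<0\ \text{ in }\Omega\setminus\overline{\Omega_+},
\qquad U=-1\ \text{ in }\Omega\setminus(\Omega_+\cup\N).
\end{equation}
Since $\partial_\nu u<0$, such a function is obtained by extending
$u|_{\Omega_+}$ across $\Gamma$ and using a cut-off. Under (H), $|U|$ is
comparable to $\min\{\operatorname{dist}(\cdot,\Gamma),1\}$. The \emph{excess}
of $v$ is
\begin{equation}\label{D}
\D(v):=\int_\Omega|\nabla v-\chi_{\{v>0\}}\nabla U|^2\,dx
+\int_{\{v>0\}\triangle\Omega_+}|U|\,\big(Q^2+|\nabla U|^2\big)\,dx .
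\end{equation}

\begin{theorem}\label{thm1}
Assume {\rm(H)}. Then $\lambda_1>0$ if and only if there exist $c,C,\delta>0$
such that
\begin{equation}\label{main}
c\,\D(v)\le\F(v)-\F(u)\le C\,\D(v)\qquad\text{for all }v\in\A\text{ with }\varrho(v)<\delta .
\end{equation}
Moreover, whatever the sign of $\lambda_1$,
\begin{equation}\label{sharp}
\liminf_{v\in\A,\ 0<\|v-u\|_{L^2(\Omega_+)}\to0}\
\frac{\F(v)-\F(u)}{\|v-u\|^2_{L^2(\Omega_+)}}=\lambda_1 .
\end{equation}
\end{theorem}

Theorem \ref{thm1} contains \cite[Theorem 1.1]{FLM} (see Remark \ref{remFLM}).
Because \eqref{main} is two-sided, $\D$ cannot be replaced by an essentially
larger quantity. When $\D(v)\le1$ we have
\begin{equation}\label{norms}
\|v-u\|^2_{L^2(\Omega_+)}+\|\nabla v-\nabla u\|^4_{L^2(\Omega)}
+\Big(\int_{\{v>0\}\triangle\Omega_+}Q^2\,dx\Big)^2\le C\,\D(v),
\end{equation}
and none of the three exponents can be lowered (see Remark \ref{remnorms}).

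If $\lambda_1=0$, the second variation does not decide whether $u$ is a local
minimizer. The next theorem settles this case too. Write
\[
\Vol(v):=\int_\Omega\big(\chi_{\{v>0\}}-\chi_{\Omega_+}\big)Q^2\,dx .
\]
When $\lambda_1\ge0$, we show in Section \ref{sec3} that $u$ lies on a locally
unique curve of classical solutions $u_t\in\A$, with $u_0=u$ and $\mu(0)=1$, of
the problems
\begin{equation}\label{branch}
\Delta u_t=0\ \text{ in }\{u_t>0\},\qquad
|\nabla u_t|^2=\mu(t)Q^2\ \text{ on }\Omega\cap\partial\{u_t>0\},\qquad \Vol(u_t)=t .
\end{equation}
We denote by $\D_t$ the excess relative to $u_t$, and we set
$f(t):=\int_0^t(1-\mu(s))\,ds$.

\begin{theorem}\label{thm2}
Assume {\rm(H)} and let $0<\alpha<\gamma\le1$. Suppose that $Q\in C^{1,\gamma}$
near $\Gamma$, that $\Gamma$ is of class $C^{2,\alpha}$, and that $u$ is of
class $C^{2,\alpha}$ up to $\Gamma$. Then the following are equivalent:
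\begin{itemize}
\item[(i)] $u$ is a local minimizer in $\A$;
\item[(ii)] there is $\delta>0$ such that $\F(u)\le\F(v)$ whenever $v\in\A$ and
$\{v>0\}=\Phi(\Omega_+)$ for a diffeomorphism $\Phi$ of $M$ with
$\operatorname{supp}(\Phi-\Id)\Subset\Omega$ and $\|\Phi-\Id\|_{C^{2,\alpha}}\le\delta$;
\item[(iii)] $\lambda_1\ge0$ and $f(t)\ge0$ for all $t$ near $0$.
\end{itemize}
Moreover, if $\lambda_1\ge0$, there exist $c,C,\delta>0$ such that
\begin{equation}\label{main2}
c\,\D_t(v)\le\F(v)-\F(u)-f(t)\le C\,\D_t(v),\qquad t:=\Vol(v),
\end{equation}
for all $v\in\A$ with $\varrho(v)<\delta$ and $\F(v)<\F(u)+\delta$.
\end{theorem}

The implication (ii)$\Rightarrow$(i) confirms the expectation of \cite{FLM},
with no assumption on the second variation. One point needs care. In (ii) the
maps $\Phi$ are diffeomorphisms of the cylinder, whereas in \cite{FLM} they
also fix the sides of a period cell. With that further restriction the
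implication can fail when $\lambda_1=0$, as we show in the Appendix.

The last theorem applies in any open set, so that $\Gamma$ may be unbounded or
reach $\partial\Omega$. For a compact set $K\subset\Omega$, let $\A_K$ be the
class of nonnegative $v\in H^1_{\rm loc}(\Omega)$ with $v=u$ a.e.\ outside $K$.
On $\A_K$ the integral \eqref{F} is taken over $K$. As usual, $u$ is called
\emph{stable} if $\Sv(z)\ge0$ for all $z\in C^1_c(\Omega)$.

\begin{theorem}\label{thm3}
Let $u$ be a classical solution in an open set $\Omega\subset M$.
\begin{itemize}
\item[(i)] $u$ is stable if and only if it is a local minimizer in $\A_K$ for
every compact $K\subset\Omega$. In this case \eqref{main} holds in each $\A_K$,
with constants depending on $K$.
\item[(ii)] Let $u$ be stable or not, and let $Q$ be merely locally Lipschitz
near $\Gamma$. For every compact $K\subset\Omega$ there exist $c,\delta>0$ such
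that $\F(v)-\F(u)\ge c\,\D(v)$ for all $v\in\A_K$ with
$|\Omega_+\cap\{v\neq u\}|<\delta$. Under {\rm(H)} the same is true in $\A$.
\end{itemize}
\end{theorem}

Part (ii) shows that $u$ is the unique minimizer in a thin tubular neighborhood
of $\Gamma$ among all functions with its boundary values. In
\cite[Theorem 1.2]{FLM} minimality was obtained among $C^{2,\alpha}$-small
deformations, for $Q\in C^{1,1}$.

The regularity of $\Gamma$ cannot simply be dropped: in the Appendix we exhibit
a stable solution with one corner, at a zero of $Q$, that is not a local
minimizer. For constant $Q>0$, minimizers are classical solutions when $N\le4$
\cite{AC,CJK,JS}, and when $N\le6$ according to the recent preprint \cite{OAI}
(see the survey \cite{FR}). We prove nothing about neighborhoods of the
singular points that occur when $N\ge7$.

The proofs start from an exact formula for $\F(v)-\F(u)$. For affine $U$ and
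constant $Q$ it is the familiar identity behind the minimality of half-space
solutions. Our use of it is close in spirit to the calibration argument of
Hensel and Laux \cite{HL} for the isoperimetric inequality. A second identity,
\eqref{id2} below, acts as a trace formula on the arbitrary set $\{v>0\}$. It
allows us to recover the boundary term in \eqref{S} without parametrizing the
free boundary of $v$. Lyapunov--Schmidt reductions, such as the one behind
Theorem \ref{thm2}, are a standard tool for degenerate minimizers (see
\cite{CES}, and \cite{ESV} for cones of \eqref{F}). Branches of solutions of
Bernoulli's problem were constructed by Henrot and Onodera \cite{HO}.

In Section \ref{sec2} we expand $\F$ to second order along arbitrary sequences
of competitors. In Section \ref{sec3} we construct the family $u_t$. The three
theorems are proved in Sections \ref{sec4}--\ref{sec6}, and the Appendix
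contains the examples.

\section{The Second Variation along Nonsmooth Perturbations}\label{sec2}

We treat two cases at once. In the \emph{global case} (H) holds,
$K:=\overline\Omega$, and $\A_K:=\A$. In the \emph{local case} $K$ is a compact
subset of $\Omega$. In this section $Q$ is only assumed to be locally Lipschitz
near $\Gamma$, except in statements that involve $b$. Integrals with no
indicated measure are Lebesgue integrals, and those with no indicated domain are
taken over $\Omega$.

For $v\in\A_K$ set
\[
P:=\{v>0\},\qquad\sigma:=\chi_P-\chi_{\Omega_+},\qquad
w:=v-\chi_PU,\qquad W:=\nabla v-\chi_P\nabla U .
\]
The functions $\sigma$, $w$, $W$, and $v-u$ vanish a.e.\ outside $K$, and we
extend them by zero to $M$. They satisfy
\begin{equation}\label{rel}
\sigma U=-|\sigma U|,\qquad w=v-u+|\sigma U|,\qquad\nabla(v-u)=W+\sigma\nabla U .
\end{equation}
Let $T_r:=\{x\in K:|U(x)|\le r\}$. Fix $r_0\in(0,1)$ so small that $T_{r_0}$ is
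a compact subset of the interior of $\N$ on which $\nabla U\ne0$. Fix also a
ball $G$ (a set $\T^{N-1}\times(-R,R)$, if $M$ is the cylinder) that contains
$K\cap(\Omega_+\cup\N)$ and satisfies $|G\setminus K|>0$. The Poincar\'e and
Sobolev inequalities hold in $G$ for functions vanishing outside $K$.

On $K\setminus\Omega_+$ we have $|\nabla U|\le CQ$. Considering separately the
cases $\sigma=0,1,-1$, we find that the integrand of $\D$ satisfies
\begin{equation}\label{point}
|W|^2+|\sigma U|\big(Q^2+|\nabla U|^2\big)\le C\big(|\nabla(v-u)|^2+|\sigma|Q^2\big).
\end{equation}
In the opposite direction, \eqref{D} and \eqref{rel} give, for $0<r\le r_0$,
\begin{equation}\label{far}
\int_\N|\sigma U|\le C\D(v),\qquad
\int_{\{|U|\ge r\}}\big(|\nabla(v-u)|^2+|\sigma|Q^2\big)\le\frac Cr\,\D(v).
\end{equation}

Define $\beta:=(|\nabla U|^2-Q^2)/U$ in $\Omega\setminus\Gamma$. The numerator
is Lipschitz and vanishes on $\Gamma$, so $\beta$ is bounded on $T_{r_0}$. On
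$\Gamma$ we have $\nabla U=-Q\nu$ and $0=\Delta U=D^2U\nu\cdot\nu-\kappa Q$,
whence $\partial_\nu|\nabla U|^2=-2\kappa Q^2$. Therefore, if $Q$ is $C^1$ near
$\Gamma$, then $\beta$ extends continuously to $\Gamma$ and
\begin{equation}\label{beta}
\nabla\big(Q^2-|\nabla U|^2\big)=2Q^2b\,\nu,\qquad\beta=2Qb\qquad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{lemid}
For every $v\in\A_K$ and $Y\in C^1_c(\Omega;\R^N)$,
\begin{gather}
\F(v)-\F(u)=\int\big(|W|^2+\beta|\sigma U|\big)-2\int_{\Omega\setminus\Omega_+}v\,\Delta U,\label{id0}\\
\int\big(W\cdot Y+w\dv Y\big)=-\int\sigma\dv(UY),\label{id1}\\
\int\big(2wW\cdot Y+w^2\dv Y\big)=\int\sigma\dv(U^2Y).\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nabla v=0$ a.e.\ outside $P$, we have
\[
|\nabla v|^2-|\nabla u|^2=|W|^2-\sigma|\nabla U|^2+2\nabla(v-u)\cdot\nabla U .
\]
Add $\sigma Q^2$, observe that $\sigma(Q^2-|\nabla U|^2)=\beta|\sigma U|$, and
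integrate the last term by parts. This gives \eqref{id0}.

Next, $v=w+\chi_PU$ and $\nabla v=W+\chi_P\nabla U$. Hence \eqref{id1} follows
from $\int\dv(vY)=0$ and $\int_{\Omega_+}\dv(UY)=0$.

Finally, the function $g:=v^2-2vU$ belongs to $W^{1,1}_{\rm loc}(\Omega)$, with
$g=w^2-\chi_PU^2$ and $\nabla g=2wW-\chi_P\nabla(U^2)$. Thus \eqref{id2}
follows from $\int\dv(gY)=0$ and $\int_{\Omega_+}\dv(U^2Y)=0$.
\end{proof}

\begin{lemma}\label{lemest}
Let $p:=2N/(N-1)$. For every $v\in\A_K$ and $0<r\le r_0$, writing $\D=\D(v)$,
\begin{gather}
\|v-u\|^2_{L^p(G)}+\int_{\N\setminus\Omega_+}v\le C\D,\label{est1}\\
|\F(v)-\F(u)|\le C\D,\label{est2}\\
|\{U\ge r\}\setminus P|\le C_r\D^{p/2},\qquad
\int_{\N\cap\{U\le-r\}}v\le C_r\D^{3/2-1/p}.\label{est3}
\end{gather}
Both exponents in \eqref{est3} are larger than one.
\end{lemma}

\begin{proof}
Set $A:=\|v-u\|_{L^2(G)}$ and $J:=\int_{\N\setminus\Omega_+}v$. Choose
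$Y\in C^1_c(\Omega;\R^N)$, supported in $\N$ and equal to
$\nabla U/|\nabla U|^2$ near $\Gamma\cap K$. For some $r_1\in(0,r_0]$ we have
$\dv(UY)=1+U\dv Y\ge1/2$ on $T_{r_1}$. Since $UY=0$ on $\Gamma$,
\[
\int_{\Omega\setminus\Omega_+}v\dv(UY)=-\int_{\Omega\setminus\Omega_+}U\,\nabla v\cdot Y
\le C\int_\N|\sigma U|\,(|W|+1)\le C\D .
\]
By \eqref{far},
\begin{equation}\label{small}
|P\cap\N\cap\{U\le-r\}|\le C_r\D ,
\end{equation}
so the integral of $v$ over $\N\cap\{U\le-r_1\}$ is at most $CA\sqrt\D$. It
follows that $J\le C\D+CA\sqrt\D$.

Now let $h:=(v-u)^2\in W^{1,1}(G)$. Note that $|v-u|=|U|$ where $\sigma=-1$,
and $|v-u|=v$ where $\sigma=1$. Using \eqref{rel} on $T_{r_0}$ and \eqref{far}
elsewhere, we get
\[
\int_G|\nabla h|\le CA\sqrt\D+C\int_{T_{r_0}}|\sigma|\,|v-u|
\le CA\sqrt\D+C\D+CJ\le CA\sqrt\D+C\D .
\]
By the Sobolev inequality,
\[
A^2\le C\|v-u\|^2_{L^p(G)}=C\|h\|_{L^{N/(N-1)}(G)}\le CA\sqrt\D+C\D .
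\]
Hence $A^2\le C\D$, and \eqref{est1} follows.

Estimate \eqref{est2} is a consequence of \eqref{id0}, \eqref{est1}, and the
bound $|\beta|\le C(Q^2+|\nabla U|^2)$ on $K$. The first estimate in
\eqref{est3} follows from \eqref{est1} by Chebyshev's inequality, and the second
from \eqref{est1} and \eqref{small} by H\"older's inequality.
\end{proof}

For the proof of Theorem \ref{thm2} the reference solution must be allowed to
vary.

\begin{definition}\label{defadm}
A sequence $(u_k,U_k,\mu_k)$ is \emph{admissible} if it is constant and equal
to $(u,U,1)$, or if we are in the global case and the following hold:
\begin{itemize}
\item[(i)] $\mu_k\to1$, and $u_k\in\A$ is a classical solution with
$\sqrt{\mu_k}\,Q$ in place of $Q$;
\item[(ii)] $U_k\in C^2(\Omega)$ equals $u_k$ in $\Omega_k:=\{u_k>0\}$, is
negative outside $\overline{\Omega_k}$, and equals $-1$ outside $\Omega_+\cup\N$;
\item[(iii)] $U_k-U\to0$ in $C^2(\overline\Omega)$.
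\end{itemize}
\end{definition}

We write $\F_k$ for \eqref{F} with $\mu_kQ^2$ in place of $Q^2$, and we set
$\beta_k:=(|\nabla U_k|^2-\mu_kQ^2)/U_k$. Given $v_k\in\A_K$, we denote by
$P_k,\sigma_k,w_k,W_k$, and $\D_k$ the objects introduced above, formed with
$v_k$, $u_k$, and $U_k$. The constants found so far involve $U$ only through
$\sup_K|U|$, its $C^2$ norm on $\N\cap K$, and a lower bound for $|\nabla U|$
where $|U|$ is small. Hence \eqref{point}, \eqref{far}, and Lemma \ref{lemest}
hold uniformly along an admissible sequence, for large $k$, and the $\beta_k$
are uniformly bounded on $T_{r_0}$.

The next proposition is the main tool of the paper.

\begin{proposition}\label{key}
Let $(u_k,U_k,\mu_k)$ be admissible and let $v_k\in\A_K$ satisfy $0<\D_k\to0$.
Then, along a subsequence,
\[
z_k:=\frac{v_k-u_k}{\sqrt{\D_k}}\to z\quad\text{in }L^2(\Omega_+),
\]
where $z\in H^1(\Omega_+)$ vanishes a.e.\ outside $K$, and $z\in V$ in the
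global case. Along this subsequence the number
\[
\ell:=\liminf_{k\to\infty}\frac{\F_k(v_k)-\F_k(u_k)}{\D_k}
\]
has the following properties:
\begin{itemize}
\item[(a)] if $z=0$, then $\ell>0$;
\item[(b)] if $Q$ is $C^1$ near $\Gamma$, then $\ell\ge\Sv(z)$.
\end{itemize}
Moreover, in the global case with $Q$ of class $C^1$ near $\Gamma$,
\begin{equation}\label{vol}
\frac1{\sqrt{\D_k}}\int\sigma_kQ^2\to\int_\Gamma Qz\dH .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta\in C^\infty_c(-2,2)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.
For $0<r<r_0/2$ set $\eta_r:=\eta(U/r)$.

\step{Step 1: Compactness.} By \eqref{est1} and \eqref{far}, $z_k$ is bounded in
$L^p(G)$ and in $H^1(\{U>r\})$ for each $r$. Along a subsequence it therefore
converges to some $z$, weakly in each $H^1(\{U>r\})$ and in measure in
$\Omega_+$. By \eqref{small}, $z_k\to0$ in measure in $\N\setminus\Omega_+$.
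Since $p>2$, it follows that
\begin{equation}\label{conv1}
z_k\to\chi_{\Omega_+}z\quad\text{in }L^2(\Omega_+\cup\N).
\end{equation}
The sequence $W_k/\sqrt{\D_k}$ is bounded in $L^2$. On $\{U>r\}$ it differs
from $\nabla z_k$ only on $\{U>r\}\setminus P_k$, and on $\N\cap\{U<-r\}$ it
vanishes outside $P_k$. The measures of these exceptional sets tend to zero, by
\eqref{est3} and \eqref{small}. Hence $z\in H^1(\Omega_+)$ and
\begin{equation}\label{conv2}
W_k/\sqrt{\D_k}\rightharpoonup\chi_{\Omega_+}\nabla z\quad\text{in }L^2(\Omega_+\cup\N;\R^N).
\end{equation}
In the global case $\{U>r\}$ contains a collar of $\partial\Omega$, so $z\in V$.

By \eqref{far}, the measures $m_k:=\D_k^{-1}|\sigma_kU_k|\,dx$ are bounded on
the compact set $T_{r_0}$. Passing to a further subsequence, they converge
weakly$^*$ there to a measure $m$. The functions
$\rho_k:=|\sigma_kU_k|/\sqrt{\D_k}$ satisfy $\rho_k^2\,dx=|U_k|\,m_k$ and tend
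to zero in $L^1(T_{r_0})$. Hence they tend to zero weakly in $L^2(T_{r_0})$. By
\eqref{rel} we have $w_k/\sqrt{\D_k}=z_k+\rho_k$, so \eqref{conv1} gives, on
$T_{r_0}$,
\begin{equation}\label{conv3}
\frac{w_k}{\sqrt{\D_k}}\rightharpoonup\chi_{\Omega_+}z\ \text{ in }L^2,\qquad
\frac{w_k^2}{\D_k}\,dx\overset{*}{\rightharpoonup}\chi_{\Omega_+}z^2\,dx+|U|\,m .
\end{equation}

\step{Step 2: The measure $m$ on $\Gamma$.} We claim that
\begin{equation}\label{trace}
m=\frac{z^2}{2Q}\,\mathcal{H}^{N-1}\quad\text{on }\Gamma .
\end{equation}
Fix $Y\in C^1_c(\Omega;\R^N)$. Apply \eqref{id2} with the field $\eta_rY$,
divide by $\D_k$, and let first $k\to\infty$ and then $r\to0^+$. The functions
$U\dv(\eta_rY)$ are bounded uniformly in $r$ and tend to zero at every point.
Hence
\begin{equation}\label{dom}
\int|U|\,|\dv(\eta_rY)|\,dm\to0\quad\text{as }r\to0^+ .
\end{equation}
By \eqref{rel}, as $k\to\infty$ the right-hand side converges to
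\[
-\int\big(2\eta_r\nabla U\cdot Y+U\dv(\eta_rY)\big)\,dm ,
\]
which tends to $\int_\Gamma2Q\,Y\cdot\nu\,dm$ as $r\to0^+$. On the left-hand
side, the Cauchy--Schwarz inequality and \eqref{conv3} give
\[
\limsup_{k\to\infty}\frac1{\D_k}\Big|\int2\eta_rw_kW_k\cdot Y\Big|
\le C\Big(\int_{\Omega_+}\eta_r^2z^2+\int\eta_r^2|U|\,dm\Big)^{1/2},
\]
which tends to zero with $r$. Again by \eqref{conv3},
\[
\lim_{k\to\infty}\frac1{\D_k}\int w_k^2\dv(\eta_rY)
=\int_\Gamma z^2\,Y\cdot\nu\dH-2\int_{\Omega_+}\eta_rz\,\nabla z\cdot Y+\int|U|\dv(\eta_rY)\,dm ,
\]
and the last two terms tend to zero with $r$, by dominated convergence and
\eqref{dom}. Thus $\int_\Gamma2Q\,Y\cdot\nu\,dm=\int_\Gamma z^2\,Y\cdot\nu\dH$
for all $Y$, which is \eqref{trace}.

\step{Step 3: Expansion of the energy.} We claim that, for fixed $r$,
\begin{equation}\label{exp}
\frac{\F_k(v_k)-\F_k(u_k)}{\D_k}=\frac{E_k^r}{\D_k}+\int\eta_r\beta_k\,dm_k+o(1)
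\quad\text{as }k\to\infty,
\end{equation}
where
\[
E_k^r:=\int\eta_r|W_k|^2+\int(1-\eta_r)\big(|\nabla(v_k-u_k)|^2+\mu_k|\sigma_k|Q^2\big).
\]
We start from \eqref{id0}. For every $s\in(0,r_0)$, estimates \eqref{est1} and
\eqref{est3} give
\[
\limsup_{k\to\infty}\frac1{\D_k}\int_{\Omega\setminus\Omega_k}v_k|\Delta U_k|\le C\sup_{T_s}|\Delta U| .
\]
Since $\Delta U$ is continuous and vanishes on $\Gamma$, the last term in
\eqref{id0} is $o(\D_k)$.

Let $e_k:=|W_k|^2+\beta_k|\sigma_kU_k|$. The integral of $\eta_re_k$ produces
the first term of $E^r_k$ and the second term in \eqref{exp}. For the remaining
part we use the pointwise identity
\[
e_k=|\nabla(v_k-u_k)|^2+\mu_k|\sigma_k|Q^2-2\mu_kQ^2\chi_{\Omega_k\setminus P_k}
-2\chi_{\Omega\setminus\Omega_k}\nabla v_k\cdot\nabla U_k .
\]
After multiplication by $1-\eta_r$, the third term has integral $o(\D_k)$ by the
first estimate in \eqref{est3}. The same holds for the fourth term, by the
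second estimate in \eqref{est3}, because for large $k$
\[
\Big|\int_{\Omega\setminus\Omega_k}(1-\eta_r)\nabla v_k\cdot\nabla U_k\Big|
=\Big|\int_{\Omega\setminus\Omega_k}v_k\dv\big((1-\eta_r)\nabla U_k\big)\Big|
\le C_r\int_{\N\cap\{U\le-r\}}v_k .
\]
This proves \eqref{exp}.

\step{Step 4: Proof of (a).} Split the integrand of $\D_k$ by means of
$\eta_r$, and use \eqref{point} for the part multiplied by $1-\eta_r$. We obtain
\[
\D_k\le CE_k^r+C\D_k\int\eta_r\,dm_k ,
\]
with $C$ independent of $r$ and $k$. Since the $\beta_k$ are bounded,
\eqref{exp} yields $\ell\ge c-C\int\eta_r\,dm$, with $c>0$ and $C$ independent
of $r$. Letting $r\to0^+$ gives $\ell\ge c-Cm(\Gamma)$. If $z=0$, then
$m(\Gamma)=0$ by \eqref{trace}.

\step{Step 5: Proof of (b).} By \eqref{conv2}, the weak convergence of $z_k$ in
$H^1(\{U>r\})$, and lower semicontinuity,
\[
\liminf_{k\to\infty}E_k^r/\D_k\ge\int_{\Omega_+}|\nabla z|^2 .
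\]
Let $x_k\to x\in\Gamma$ with $U_k(x_k)\ne0$. The line through $x_k$ with
direction $\nu(x)$ meets $\{U_k=0\}$ at points converging to $x$, and
$|\nabla U_k|^2-\mu_kQ^2$ vanishes at those points. By Cauchy's mean value
theorem on this line, $C^1$ convergence, and \eqref{beta}, we get
$\beta_k(x_k)\to\beta(x)$. The same is true along subsequences, so
\[
\lim_{r\to0^+}\limsup_{k\to\infty}\,\sup_{T_{2r}}|\beta_k-\beta|=0 .
\]
Letting $k\to\infty$ and then $r\to0^+$ in \eqref{exp}, and using \eqref{beta}
and \eqref{trace}, we conclude that
\[
\ell\ge\int_{\Omega_+}|\nabla z|^2+\int_\Gamma2Qb\,dm=\Sv(z).
\]

\step{Step 6: Proof of \eqref{vol}.} Let $\theta$ be a cut-off function
supported in $T_{r_0}$ and equal to one near $\Gamma$. Set
$Y_k:=-\theta Q^2\nabla U_k/|\nabla U_k|^2$. Then $Y_k$ converges in $C^1$ to a
field $Y$ with $Y\cdot\nu=Q$ on $\Gamma$, and
\[
|Q^2+\dv(U_kY_k)|=|(1-\theta)Q^2+U_k\dv Y_k|\le C|U_k|Q^2 .
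\]
By \eqref{id1},
\[
\int\sigma_kQ^2=\int\big(W_k\cdot Y_k+w_k\dv Y_k\big)+O(\D_k).
\]
In view of \eqref{conv2} and \eqref{conv3}, the quotient by $\sqrt{\D_k}$
converges to $\int_{\Omega_+}\dv(zY)=\int_\Gamma Qz\dH$.
\end{proof}

The bound in (b) is attained along smooth deformations.

\begin{lemma}\label{lemrec}
Let $Q$ be $C^1$ near $\Gamma$, let $\xi\in C_c^\infty(\Omega;\R^N)$ and
$\varphi\in C_c^\infty(\Omega_+)$, and set
\[
\Phi_\eps:=\Id+\eps\xi,\qquad v_\eps:=u\circ\Phi_\eps^{-1}+\eps\varphi,\qquad
z:=\varphi-\xi\cdot\nabla u .
\]
In the local case let $K$ contain the supports of $\xi$ and $\varphi$. Then, for
small $\eps>0$, we have $v_\eps\in\A_K$, $\{v_\eps>0\}=\Phi_\eps(\Omega_+)$, and
\[
\F(v_\eps)-\F(u)=\eps^2\Sv(z)+o(\eps^2),\qquad
\|v_\eps-u\|_{L^2(\Omega_+)}=\eps\|z\|_{L^2(\Omega_+)}+o(\eps).
\]
The restriction to $\Omega_+$ of any function in $C^1_c(\Omega)$ is a limit in
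$H^1(\Omega_+)$ of such functions $z$, with supports in a fixed compact subset
of $\Omega$.
\end{lemma}

\begin{proof}
We have $v_\eps=U_\eps^+$, where
\[
U_\eps:=U\circ\Phi_\eps^{-1}+\eps\varphi=U+\eps(\varphi-\xi\cdot\nabla U)+o(\eps)\quad\text{in }C^1 .
\]
This gives the expansion of the $L^2$ norm, and also
$\int|W|^2=\eps^2\int_{\Omega_+}|\nabla z|^2+o(\eps^2)$. The set
$\{\sigma\ne0\}$ is a layer along $\Gamma$ of normal thickness
$\eps|z|/Q+o(\eps)$. In this layer
$|U|=(Q+o(1))\operatorname{dist}(\cdot,\Gamma)$, $v_\eps=O(\eps)$, and
$\Delta U=o(1)$. By \eqref{beta},
\[
\int\beta|\sigma U|=\eps^2\int_\Gamma bz^2\dH+o(\eps^2),\qquad
\int_{\Omega\setminus\Omega_+}v_\eps\Delta U=o(\eps^2),
\]
and we conclude by \eqref{id0}.

Given $z\in C^1_c(\Omega)$, take a cut-off function $\theta$ supported in
$\{\nabla U\ne0\}$ and equal to one near $\Gamma\cap\operatorname{supp}z$. In
$\Omega_+$ we have $z=\varphi-\xi\cdot\nabla u$ with
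$\varphi:=(1-\theta)z\in C^1_c(\Omega_+)$ and
$\xi:=-\theta z\nabla U/|\nabla U|^2$. It remains to mollify $\varphi$ and $\xi$.
\end{proof}

Finally, competitors that are close to $u$ and have low energy have small
excess.

\begin{lemma}\label{lemclose}
Let $v_k\in\A_K$ satisfy $\varrho(v_k)\to0$ and $\limsup_k\F(v_k)\le\F(u)$. Then
\[
\int|\nabla(v_k-u)|^2+\int_{\{v_k>0\}\triangle\Omega_+}Q^2\to0,
\qquad\text{and hence}\qquad\D(v_k)\to0 .
\]
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. We may assume that
$v_k-u\rightharpoonup\zeta$ in $H^1(G)$ and that one of the two quantities in
the definition of $\varrho(v_k)$ tends to zero. Let $P_k:=\{v_k>0\}$ and
$\sigma_k:=\chi_{P_k}-\chi_{\Omega_+}$. Then
\[
\F(v_k)-\F(u)=\int\big(|\nabla(v_k-u)|^2+|\sigma_k|Q^2\big)
+2\int_{\Omega_+}\nabla u\cdot\nabla(v_k-u)-2\int_{\Omega_+\setminus P_k}Q^2 ,
\]
so it is enough to show that the last two terms tend to zero.

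If $v_k-u\to0$ in $L^1(\Omega_+)$, then $\zeta=0$ in $\Omega_+$ and
$|\Omega_+\setminus P_k|\to0$, as required. If $|P_k\triangle\Omega_+|\to0$, the
last term clearly tends to zero. Moreover $\zeta=0$ a.e.\ outside $\Omega_+$, so
$\zeta$ has zero trace on $\Gamma$, and $\int_{\Omega_+}\nabla u\cdot\nabla\zeta=0$
because $u$ is harmonic. The convergence of $\D(v_k)$ follows from \eqref{point}.
\end{proof}

\section{Construction of the Family $u_t$}\label{sec3}

In this section the hypotheses of Theorem \ref{thm2} are in force and
$\lambda_1\ge0$.

\begin{lemma}\label{lempos}
If $z\in V$ satisfies $\int_\Gamma Qz\dH=0$ and $\Sv(z)\le0$, then $z=0$.
\end{lemma}

\begin{proof}
Both $z$ and $|z|$ minimize $\Sv$ on $V$, so both are harmonic in the connected
set $\Omega_+$. By the strong maximum principle $z$ does not change sign. The
constraint then forces $z=0$ on $\Gamma$, whence
$\int_{\Omega_+}|\nabla z|^2=\Sv(z)\le0$.
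\end{proof}

We use two facts from Schauder theory, for $j=1,2$ (see
\cite[Theorems 6.14, 6.31, and 8.34]{GT} and \cite{Li}).
\begin{itemize}
\item[(S1)] If $g\in C^{j-1,\alpha}(\overline{\Omega_+};\R^N)$ and
$h\in C^{j,\alpha}(\partial\Omega_+)$, the solution of $\Delta e=\dv g$ in
$\Omega_+$, $e=h$ on $\partial\Omega_+$, belongs to
$C^{j,\alpha}(\overline{\Omega_+})$ and depends continuously on $(g,h)$.
\item[(S2)] If $\zeta$ is an $H^1$ solution, in $\Omega_+$ near $\Gamma$, of
$\Delta\zeta=g\in C^{0,\alpha}$ with
$\partial_\nu\zeta=h\in C^{j-1,\alpha}(\Gamma)$, then $\zeta$ is of class
$C^{j,\alpha}$ up to $\Gamma$.
\end{itemize}

\begin{proposition}\label{propbranch}
There exist $t_0>0$, $\mu\in C^1(-t_0,t_0)$, and classical solutions $u_t\in\A$
of \eqref{branch}, $|t|<t_0$, with $u_0=u$ and $\mu(0)=1$, such that:
\begin{itemize}
\item[(i)] $\{u_t>0\}=\Phi_t(\Omega_+)$, where $\Phi_t-\Id$ is supported in
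$\N$ and tends to zero in $C^{2,\alpha}$ as $t\to0$;
\item[(ii)] $u_t$ has an extension $U_t$ such that
$(u_{t_k},U_{t_k},\mu(t_k))$ is admissible whenever $t_k\to0$;
\item[(iii)] $\F(u_t)-\F(u)=f(t)$.
\end{itemize}
\end{proposition}

The excess $\D_t$ in Theorem \ref{thm2} is \eqref{D} formed with $u_t$ and
$U_t$. Since $Q$ is only $C^{1,\gamma}$, we first solve \eqref{branch} in
$C^{1,\alpha}$ and then recover one derivative.

\begin{proof}
\step{Step 1: The equation.} Fix a smooth vector field $X$, supported in the
interior of $\N$, with $X\cdot\nu>0$ on $\Gamma$. Set $a:=-X\cdot\nabla u$, so
that $a=Q\,X\cdot\nu>0$ on $\Gamma$. Let $E$ be a linear extension operator,
bounded from $C^{j,\alpha}(\Gamma)$ to $C^{j,\alpha}(\overline\Omega)$ for
$j=1,2$. For small $\psi\in C^{j,\alpha}(\Gamma)$ define
\[
\Phi_\psi:=\Id+(E\psi)X,\qquad A_\psi:=\det D\Phi_\psi\,(D\Phi_\psi)^{-1}(D\Phi_\psi)^{-T},
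\]
and let $e_\psi\in H^1_0(\Omega_+)$ solve
\[
\Delta e_\psi=-\dv\big((A_\psi-I)(\nabla u+\nabla e_\psi)\big).
\]
The matrix $A_\psi-I$ is supported in $\N$. By (S1) and a Neumann series,
$\psi\mapsto e_\psi$ is smooth from a neighborhood of $0$ in
$C^{j,\alpha}(\Gamma)$ to $C^{j,\alpha}(\overline{\Omega_+})$. The function
$u_\psi:=(u+e_\psi)\circ\Phi_\psi^{-1}$ is harmonic and positive in
$\Phi_\psi(\Omega_+)$, vanishes on $\Phi_\psi(\Gamma)$, and equals $u$ on
$\partial\Omega$. We extend it by zero. The map
\[
\B(\psi):=|\nabla u_\psi|^2\circ\Phi_\psi=|(D\Phi_\psi)^{-T}\nabla(u+e_\psi)|^2\quad\text{on }\Gamma
\]
is smooth near $0$ from $C^{j,\alpha}(\Gamma)$ to $C^{j-1,\alpha}(\Gamma)$, for
both values of $j$.

The derivative of $u_{s\psi}$ at $s=0$ is the harmonic function $z_\psi\in V$
with $z_\psi=a\psi$ on $\Gamma$. By the chain rule,
\begin{equation}\label{Bprime}
\B'(0)\psi=2\nabla u\cdot\big(\nabla z_\psi+\psi\,D^2u\,X\big)
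=-2Q\,\partial_\nu z_\psi+\psi\,X\cdot\nabla|\nabla u|^2 .
\end{equation}
By (S1), (S2), and the Lax--Milgram theorem, $\psi\mapsto\partial_\nu z_\psi$ is
an isomorphism from $C^{1,\alpha}(\Gamma)$ onto $C^{0,\alpha}(\Gamma)$.
Multiplication by a $C^{0,\alpha}$ function is compact between these spaces.
Hence $\B'(0)$, plus any such multiplication, is Fredholm of index zero between
them.

\step{Step 2: Solution in $C^{1,\alpha}$.} The map
$\psi\mapsto(\nabla Q^2)\circ\Phi_\psi$ is locally bounded from $C^1(\Gamma)$ to
$C^{0,\gamma}(\Gamma)$ and continuous into $C^0(\Gamma)$. By interpolation it is
continuous into $C^{0,\alpha}(\Gamma)$. Consequently, on a neighborhood of $0$
in $C^{1,\alpha}(\Gamma)$,
\begin{equation}\label{comp}
\psi\mapsto Q^2\circ\Phi_\psi\ \text{ is $C^1$ into }C^{0,\alpha}(\Gamma)
\text{ and continuous into }C^{1,\alpha}(\Gamma).
\end{equation}
Thus
\[
\Theta(\psi,\mu):=\big(\B(\psi)-\mu\,Q^2\circ\Phi_\psi,\ \Vol(u_\psi)\big)
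\]
is of class $C^1$ near $(0,1)$ from $C^{1,\alpha}(\Gamma)\times\R$ to
$C^{0,\alpha}(\Gamma)\times\R$, and $\Theta(0,1)=0$. By \eqref{Bprime} and
\eqref{beta},
\[
\Theta'(0,1)(\psi,s)=\Big(-2Q(\partial_\nu z_\psi+bz_\psi)-sQ^2,\ \int_\Gamma Qz_\psi\dH\Big).
\]
This operator is Fredholm of index zero. If $(\psi,s)$ is in its kernel, then
\[
\Sv(z_\psi)=\int_\Gamma z_\psi(\partial_\nu z_\psi+bz_\psi)\dH=-\frac s2\int_\Gamma Qz_\psi\dH=0 .
\]
Lemma \ref{lempos} gives $\psi=0$, and then $s=0$. By the inverse function
theorem, the solutions of $\Theta(\psi,\mu)=(0,t)$ near $(0,1)$ form a unique
$C^1$ curve $t\mapsto(\psi_t,\mu(t))$. We set $u_t:=u_{\psi_t}$ and
$\Phi_t:=\Phi_{\psi_t}$.

\step{Step 3: Convergence in $C^{2,\alpha}$.} Fix a constant
$L>\max_\Gamma X\cdot\nabla|\nabla u|^2$. We claim that $\B'(0)-L$ is an
isomorphism from $C^{j,\alpha}(\Gamma)$ onto $C^{j-1,\alpha}(\Gamma)$ for
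$j=1,2$. By \eqref{Bprime},
\[
-\int_\Gamma\frac{a\psi}{2Q}\,(\B'(0)-L)\psi\dH\ge\int_{\Omega_+}|\nabla z_\psi|^2 ,
\]
so the operator is injective. This proves the claim for $j=1$.

For $j=2$ it remains to show that $\psi\in C^{2,\alpha}(\Gamma)$ whenever $\psi$
and $\B'(0)\psi$ belong to $C^{1,\alpha}(\Gamma)$. Near $\Gamma$ the function
$\zeta:=z_\psi/a$ is of class $C^{1,\alpha}$, and it equals $\psi$ on $\Gamma$.
Since $u$ is harmonic and $X$ is smooth,
$\Delta a=-\Delta X\cdot\nabla u-2DX:D^2u\in C^{0,\alpha}$. Therefore
\[
\Delta\zeta=-(2\nabla a\cdot\nabla\zeta+\zeta\Delta a)/a\in C^{0,\alpha}.
\]
Substituting $z_\psi=a\zeta$ and $\nabla a=-DX^T\nabla u-D^2u\,X$ in
\eqref{Bprime}, the second derivatives of $u$ cancel and
\[
\B'(0)\psi=-2aQ\,\partial_\nu\zeta-2\psi\,\nabla u\cdot DX\,\nabla u .
\]
Hence $\partial_\nu\zeta\in C^{1,\alpha}(\Gamma)$, and (S2) proves the claim.

It follows that $\psi\mapsto\B(\psi)-L\psi$ is a local diffeomorphism at $0$ for
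both $j=1$ and $j=2$. By \eqref{comp},
\[
h_t:=\B(\psi_t)-L\psi_t=\mu(t)\,Q^2\circ\Phi_t-L\psi_t\to\B(0)\quad\text{in }C^{1,\alpha}(\Gamma)
\]
as $t\to0$. The local inverse for $j=2$ gives $\tilde\psi_t\to0$ in
$C^{2,\alpha}(\Gamma)$ with $\B(\tilde\psi_t)-L\tilde\psi_t=h_t$. Local
injectivity for $j=1$ gives $\tilde\psi_t=\psi_t$ for small $t$. Thus $u_t$ is a
classical solution and (i) holds.

Moreover $e_{\psi_t}\to0$ in $C^{2,\alpha}(\overline{\Omega_+})$. Extend
$e_{\psi_t}$ to a function $\tilde e_t$ that vanishes outside
$\overline{\Omega_+}\cup\N$ and tends to zero in $C^2(\overline\Omega)$. Since
$\tilde e_t=0$ on $\Gamma$, we have $U+\tilde e_t<0$ outside
$\overline{\Omega_+}$ for small $t$. Then $U_t:=(U+\tilde e_t)\circ\Phi_t^{-1}$
satisfies (ii).

\step{Step 4: The energy along the curve.} Let
$\xi_t:=\dot\Phi_t\circ\Phi_t^{-1}$, where the dot is the derivative in $t$, and
let $\nu_t$ be the outer normal on $\Gamma_t:=\Phi_t(\Gamma)$. With
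$\hat u_t:=u+e_{\psi_t}$ we have
$\int|\nabla u_t|^2=\int_{\Omega_+}A_{\psi_t}\nabla\hat u_t\cdot\nabla\hat u_t$.
The $t$-derivative of $\hat u_t$ lies in $H^1_0(\Omega_+)$ and does not
contribute to the derivative of this integral. We obtain Hadamard's formula
\begin{align*}
\frac d{dt}\int|\nabla u_t|^2
&=\int_{\Phi_t(\Omega_+)}\dv\big(|\nabla u_t|^2\xi_t-2(\xi_t\cdot\nabla u_t)\nabla u_t\big)
=-\int_{\Gamma_t}|\nabla u_t|^2\,\xi_t\cdot\nu_t\dH\\
&=-\mu(t)\int_{\Gamma_t}Q^2\,\xi_t\cdot\nu_t\dH=-\mu(t)\frac d{dt}\Vol(u_t)=-\mu(t).
\end{align*}
Hence $\frac d{dt}\F(u_t)=1-\mu(t)$, which is (iii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

The following lemma holds in both the global and the local case.

\begin{lemma}\label{lemcontra}
Let $v_k\in\A_K$ satisfy $\varrho(v_k)\to0$ and
\begin{equation}\label{contra}
\F(v_k)-\F(u)<\tfrac1k\,\D(v_k).
\end{equation}
Then Proposition \ref{key} applies with $u_k=u$, and the limit $z$ is not zero.
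If $Q$ is $C^1$ near $\Gamma$, then $\Sv(z)\le0$.
\end{lemma}

\begin{proof}
By \eqref{point} we have $\D(v)\le C(1+\F(v))$. Hence \eqref{contra} alone
implies that $\limsup_k\F(v_k)\le\F(u)$. By Lemma \ref{lemclose},
$\D(v_k)\to0$, and by \eqref{est2} and \eqref{contra}, $\D(v_k)>0$. Since
$\ell\le0$, the conclusions follow from (a) and (b) of Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\step{Step 1:} We prove \eqref{sharp}. Restrictions of functions in
$C^1_c(\Omega)$ are dense in $V$, so Lemma \ref{lemrec} shows that the lower
limit is at most $\lambda_1$. If it were smaller, there would exist
$\lambda<\lambda_1$ and $v_k\in\A$ with $0<\|v_k-u\|_{L^2(\Omega_+)}\to0$ and
\[
\F(v_k)-\F(u)\le\lambda\|v_k-u\|^2_{L^2(\Omega_+)} .
\]
By \eqref{est1} and Lemma \ref{lemclose}, $0<\D(v_k)\to0$. Proposition \ref{key}
then gives
\[
\lambda_1\|z\|^2_{L^2(\Omega_+)}\le\Sv(z)\le\ell\le\lambda\|z\|^2_{L^2(\Omega_+)} .
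\]
Hence $z=0$ and $\ell\le0$, which contradicts part (a) of that proposition.

\step{Step 2:} Let $\lambda_1>0$. The upper bound in \eqref{main} is
\eqref{est2}. If the lower bound failed for all $c$ and $\delta$, Lemma
\ref{lemcontra} would provide $z\in V\setminus\{0\}$ with $\Sv(z)\le0$, which is
impossible. Conversely, \eqref{main}, \eqref{est1}, and \eqref{sharp} imply that
$\lambda_1>0$.
\end{proof}

\begin{remark}\label{remnorms}
To obtain \eqref{norms}, note that $|T_r|\le Cr$ for $r\le r_0$, so that
\[
\int|\sigma|\big(Q^2+|\nabla U|^2\big)\le Cr+\D(v)/r .
\]
Take $r=r_0\sqrt{\D(v)}$ and use \eqref{rel} and \eqref{est1}. For the functions
$v_\eps$ of Lemma \ref{lemrec}, with $z\not\equiv0$ on $\Gamma$, each of the
three terms in \eqref{norms} is of exact order $\eps^2$, while
$\D(v_\eps)=O(\eps^2)$. Hence the exponents are optimal.
\end{remark}

\begin{remark}\label{remFLM}
In \cite[Theorem 1.1]{FLM} it is assumed that
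$2\Sv(u_\psi)\ge C_0\|\psi\|^2_{H^{1/2}(\Gamma)}$ for all $C^1$ functions $\psi$
vanishing near one given point of the closed curve $\Gamma$. Here $u_\psi\in V$
is the harmonic function equal to $Q\psi$ on $\Gamma$. Such $\psi$ are dense in
$H^{1/2}(\Gamma)$, because a point has zero $H^{1/2}$ capacity. Hence
$2\Sv(u_\psi)\ge C_0\|\psi\|^2_{L^2(\Gamma)}$ for all $\psi\in H^{1/2}(\Gamma)$.
Every $z\in V$ can be written as $u_\psi+z_0$ with $z_0\in H^1_0(\Omega_+)$, and
then $\Sv(z)=\Sv(u_\psi)+\int_{\Omega_+}|\nabla z_0|^2$. So $\lambda_1>0$. The
competitors in \cite{FLM} have $|\{v>0\}\triangle\Omega_+|$ small, and therefore
that theorem follows from \eqref{main}.

In \cite{FLM} the function $Q$ is given on a period cell and is not explicitly
required to be periodic. This causes no difficulty. When $u_k=u$, the regularity
of $Q$ enters Section \ref{sec2} only through local positive lower bounds on $\N$, the
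boundedness of $\beta$ near $\Gamma$, and the continuity of $\beta$ at points of
$\Gamma$ (we do not need \eqref{vol} here). By \eqref{trace}, continuity at
$\mathcal H^{N-1}$-almost every point of $\Gamma$ is enough.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
\step{Step 1:} Let $\lambda_1\ge0$. We prove \eqref{main2}. Suppose that it
fails for every choice of the constants. Then there are $v_k\in\A$ with
$\varrho(v_k)<1/k$ and $\F(v_k)<\F(u)+1/k$ for which it fails with $c=1/k$ and
$C=k$. By Lemma \ref{lemclose}, $t_k:=\Vol(v_k)\to0$. Thus $u_k:=u_{t_k}$ is
defined for large $k$, and by Proposition \ref{propbranch} the sequence
$(u_k,U_{t_k},\mu(t_k))$ is admissible. Moreover
\[
\int|\nabla(v_k-u_k)|^2+\int|\sigma_k|Q^2\to0 ,
\]
by Lemma \ref{lemclose} and because $U_{t_k}-U\to0$ in $C^2(\overline\Omega)$.
Hence $\D_k=\D_{t_k}(v_k)\to0$ by \eqref{point}.

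Since $\Vol(v_k)=\Vol(u_k)$, we have $\int\sigma_kQ^2=0$. Together with
Proposition \ref{propbranch}(iii), this gives
\[
\F(v_k)-\F(u)-f(t_k)=\F(v_k)-\F(u_k)=\F_k(v_k)-\F_k(u_k).
\]
By \eqref{est2}, the upper bound in \eqref{main2} holds for large $k$. So it is
the lower bound that fails, that is, $\F_k(v_k)-\F_k(u_k)<\D_k/k$. In particular
$\D_k>0$, again by \eqref{est2}. Proposition \ref{key} now gives $z\in V$ with
\[
z\ne0,\qquad\Sv(z)\le0,\qquad\int_\Gamma Qz\dH=0 ,
\]
which contradicts Lemma \ref{lempos}.

\step{Step 2:} The implication (i)$\Rightarrow$(ii) holds because
$|\Phi(\Omega_+)\triangle\Omega_+|$ is small when $\Phi$ is uniformly close to
the identity.

Assume (ii). The functions $v_\eps$ of Lemma \ref{lemrec} are competitors in
(ii) for small $\eps$, so $\lambda_1\ge0$. By Proposition \ref{propbranch}(i),
the functions $u_t$ are also competitors for small $|t|$. Hence
$f(t)=\F(u_t)-\F(u)\ge0$, and (iii) holds.

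Finally, assume (iii). If (i) failed, there would be $v_k\in\A$ with
$\varrho(v_k)\to0$ and $\F(v_k)<\F(u)$. By Lemma \ref{lemclose},
$\Vol(v_k)\to0$. Then \eqref{main2} gives $\F(v_k)-\F(u)\ge f(\Vol(v_k))\ge0$
for large $k$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
\step{Step 1:} We prove (i). If $u$ is a local minimizer in every $\A_K$, then
it is stable by Lemma \ref{lemrec}.

Conversely, let $u$ be stable. By density, $\Sv\ge0$ on all functions in
$H^1(\Omega_+)$ that vanish outside a compact subset of $\Omega$. The upper
bound in \eqref{main} is \eqref{est2}. If the lower bound failed in some $\A_K$,
Lemma \ref{lemcontra} would provide a nonzero $z\in H^1(\Omega_+)$, vanishing
outside $K$, with $\Sv(z)\le0$. Then $\Sv(z+\varphi)\ge\Sv(z)$ for all
$\varphi\in C_c^\infty(\Omega_+)$, so $z$ is harmonic in $\Omega_+$. No
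component of $\Omega_+$ is contained in $K$, by the maximum principle for $u$.
Thus $z$ vanishes on a nonempty open subset of each component. By analyticity
$z=0$, a contradiction.

\step{Step 2:} We prove (ii), in the local and in the global case. If the claim
failed, there would be $v_k\in\A_K$ satisfying \eqref{contra} with
$|\Omega_+\cap\{v_k\ne u\}|\to0$. As in the proof of Lemma \ref{lemcontra},
$\F(v_k)$ is bounded. So $v_k-u$ is bounded in $L^2(G)$, and H\"older's
inequality gives $\varrho(v_k)\to0$. By Lemma \ref{lemcontra}, the limit $z$ of
$(v_k-u)/\sqrt{\D(v_k)}$ in $L^2(\Omega_+)$ is not zero. But these functions
converge to zero in measure in $\Omega_+$, a contradiction.
\end{proof}

\section*{Appendix}

The following examples illustrate Theorem \ref{thm2} and show that some of the
hypotheses are needed.

\step{1. Flat solutions.} Let $\Omega=\T^{N-1}\times(0,\infty)$, $y:=x_N$,
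$Q=Q(y)$ with $Q(1)=1$, and $u=(1-y)^+$. For $z\in V$ we have
\[
\Sv(z)\ge\big(1+Q'(1)\big)\int_\Gamma z^2\dH ,
\]
with equality for $z=y$. So $\lambda_1$ has the sign of $1+Q'(1)$. When
$\lambda_1\ge0$, local uniqueness gives $u_t=(1-y/h)^+$, where $h=h(t)$ and
$|h-1|$ is comparable to $|t|$. Hence
\[
f(t)=2^{N-1}\int_1^h\big(Q^2(s)-s^{-2}\big)\,ds .
\]
Take $Q^2=y^{-2}\pm(y-1)^j$ near $y=1$, with an integer $j\ge2$. All these
choices give the same form $\Sv$, with $\lambda_1=0$. By Theorem \ref{thm2}, $u$
is a local minimizer exactly when $j$ is odd and the sign is $+$. In that case
\eqref{main2} and \eqref{est1} give
\[
\F(v)-\F(u)\ge c\,\|v-u\|^{j+1}_{L^2(\Omega_+)}
\]
for $v$ close to $u$ in $L^2(\Omega_+)$. The choice $v=u_t$ shows that the
exponent is optimal.

For water waves, $Q^2=(1+2g(1-y))^+$ with $g>0$, and
\[
Q^2-y^{-2}=2(1-g)(y-1)-3(y-1)^2+O(|y-1|^3).
\]
Thus the uniform stream is a local minimizer if and only if $g<1$. For $g=1$ it
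satisfies $\lambda_1=0$ but is not a local minimizer.

\step{2. Deformations that fix the sides of the period cell.} Consider the last
example with $N=2$ and $g=1$. Let $v\in\A$ satisfy $\F(v)\le\F(u)$ and
$\{v>0\}=\{y<1+\psi(x_1)\}$, where $\psi(\pm1)=0$ and $\|\psi\|_{C^1}\le\delta$
with $\delta$ small. Let $t:=\Vol(v)$ and $\tau:=h(t)-1$. Then $|\tau|\le\delta$,
and $|\psi-\tau|\ge|\tau|/2$ on an interval of length $|\tau|/(2\delta)$.
Therefore
\[
\D_t(v)\ge c\int_{-1}^1|\psi-\tau|^2\,dx_1\ge c\,|\tau|^3/\delta ,
\qquad\text{while}\qquad|f(t)|\le C|\tau|^3 .
\]
For small $\delta$, \eqref{main2} gives $\F(v)\ge\F(u)$. So $u$ is minimal with
respect to the diffeomorphisms allowed in \cite[Theorem 1.1]{FLM}, although it
is not a local minimizer in $\A$.

\step{3. A corner.} In polar coordinates in the unit disk, let
$u=r^3\sin3\vartheta$ in the sector $\Sigma:=\{0<\vartheta<\pi/3\}$ and $u=0$
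elsewhere. Let $Q=3r^2q(\vartheta)$, where $q$ is smooth, $0\le q\le1$, and
$q=1$ near $[0,\pi/3]$. Then $Q\in C^{1,1}$, $u$ is a classical solution away
from the origin, and $b=0$. Hence $\Sv(z)=\int_\Sigma|\nabla z|^2$.

Fix a test function $\varphi\ge0$ that does not vanish identically on $\Gamma$,
and let $v:=u+\eps\varphi$. The Dirichlet integral changes by
$-6\eps\int_\Gamma r^2\varphi\,d\mathcal H^1+O(\eps^2)$, which is negative for a
suitable $\eps>0$. With $\eps$ fixed, the increase of the volume term is as
small as we wish if $q$ is supported close enough to $[0,\pi/3]$. For such $q$
we have $\F(v)<\F(u)$. By scaling, the same holds for $s^3v(x/s)$, $0<s<1$,
extended by $u$. These functions converge to $u$ as $s\to0^+$, so $u$ is not a
local minimizer.

\step{4. H\"older continuous $Q$.} Let $u=(-x_N)^+$ and
$Q^2=1-|x_N|^\gamma\operatorname{sgn}x_N$ near the origin, with $0<\gamma<1$.
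Let $\varphi$ be a test function that does not vanish identically on
$\{x_N=0\}$, and set $v:=(\eps\varphi-x_N)^+$. The computation leading to
\eqref{id0}, with $U=-x_N$, gives
\[
\F(v)-\F(u)=\eps^2\int_P|\nabla\varphi|^2-\int|\sigma|\,|x_N|^\gamma
\le C\eps^2-c\,\eps^{1+\gamma}<0
\]
for small $\eps$. The support of $\varphi$ may be arbitrarily small. Hence in
Theorem \ref{thm3}(ii) Lipschitz continuity of $Q$ cannot be replaced by
H\"older continuity.

\end{document}
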